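\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{hypothesis}{Hypothesis}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of stability on manifolds]{A short proof of stability for inverse problems on low-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inverse problems between Banach spaces whose unknown lies in a compact subset of a finite-dimensional manifold. Alberti, Arroyo and Santacesaria proved that injectivity of the forward map and of its differential implies H\"older or Lipschitz stability, and that stability survives a sufficiently fine discretization of the data. We give a short direct proof of both results. Near any pair of unknowns, equal or not, the difference of the data has a leading term given by one injective linear map with finite-dimensional domain. A lower bound for this map yields local stability, the discretization only has to be tested on its finitely many columns, and a finite cover concludes the proof.

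The argument also shows that the stability constant with finite measurements can be taken arbitrarily close to the one with full data.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a map, in general nonlinear, from a subset of a Banach space $X$ to a Banach space $Y$. We are interested in how the solution $x$ of
\[
F(x)=z
\]
depends on the data $z$. For many inverse problems this dependence is only logarithmic \cite{Man}, but it becomes Lipschitz when $x$ is described by finitely many parameters \cite{AV}. In practice, moreover, one observes only a discretization $Q_NF(x)$ of the data, and the estimates should hold for it too.

Abstract Lipschitz estimates for unknowns in a finite-dimensional subspace go back to \cite{BV,SU,Bou}, and were extended to finite measurements in \cite{AS}. Alberti, Arroyo and Santacesaria \cite{AAS} replaced the subspace by a manifold $M$, which need not be smoothly embedded in $X$. Their main result says that an injective $C^1$ map with injective differential is H\"older stable on every compact set $K\subseteq M$ \cite[Theorem~2.2]{AAS}. Its companion gives Lipschitz stability of $Q_NF$ for large $N$ when $M$ is Lipschitz in $X$ \cite[Theorem~2.5]{AAS}. The theory has since been applied to inverse scattering \cite{GHV}. Related results for analytic forward maps can be found in \cite{Car,APSS}.

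In this paper, we derive both theorems from one elementary expansion. For every $(p,q)\in K\times K$ we write
\begin{equation}\label{eq:idea}
F(x)-F(y)=Lh+o(|h|)\qquad\text{as }(x,y)\to(p,q),
\end{equation}
where $L\colon\R^m\to Y$ is a fixed linear map and $h=h(x,y)\in\R^m$. If $p=q$, then $L$ is the differential and $h$ is the difference of the coordinates of $x$ and $y$. If $p\ne q$, then $L$ has the single column $F(p)-F(q)$ and $h=1$. The two injectivity assumptions thus become a single one, namely that $L$ is injective, and stability near $(p,q)$ follows at once. Since $L$ has finitely many columns, $Q_NL\to L$ in norm, so the discretization merely adds another small multiple of $|h|$ to the remainder. It remains to take a finite cover of $K\times K$.

Let us compare this with the earlier proofs. In \cite{AAS}, close and distant pairs are separated by a threshold that is uniform over $K$. This requires a thickening of $K$ containing short segments, a decomposition of $K$ subordinate to the atlas and a modulus of continuity for the derivative. Subspaces are treated before manifolds, and the whole scheme is then repeated for $Q_NF$. In all, \cite[Theorem~2.5]{AAS} rests on four lemmas, four theorems, two corollaries and a uniform convergence result taken from \cite{AS}. The shortest route to the discretized estimate that we know of is the one followed by Tokmagambetov \cite{Tok} for a biharmonic problem. There, the full-data estimate is quoted, the normalized secants are shown to have compact closure by a sequential argument, and the discretizations converge uniformly on this closure. Here the first of these steps is proved in a few lines, and the other two are replaced by the triangle inequality \eqref{eq:triangle}. We need no uniform threshold, no subsequences and no compactness in $Y$.

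The ingredients are classical, and our contribution is their arrangement around \eqref{eq:idea}. For $p=q$, the expansion is the strict differentiability of $C^1$ maps that underlies the inverse function theorem \cite{Nij}. Using the derivative on the diagonal and injectivity away from it is common to \cite{Bou,AAS,Tok}, and to the standard proof that embeddings form an open set in the $C^1$ topology \cite[Chapter~2]{Hir}. Our estimate \eqref{eq:relative} is a restricted isometry property for secants, of the kind known for random projections of manifolds \cite{BW}.

In Section~\ref{sec:results} we fix the setting and state the results. The two main theorems are proved in Section~\ref{sec:proof1} and Subsection~\ref{sub:proof2}. The rest of Section~\ref{sec:proof2} deals with the variants considered in \cite{AAS}, and Section~\ref{sec:concl} collects some final comments. References to numbered statements of \cite{AAS} follow the arXiv version.

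\section{Abstract stability results}\label{sec:results}

Throughout, $X$ and $Y$ are Banach spaces, regarded as real, and $|\cdot|$ is the Euclidean norm. Linear maps carry the operator norm. The following notions are those of \cite{AAS}.

\begin{definition}
A set $M\subseteq X$ is an \emph{$n$-dimensional differentiable manifold} if it is covered by relatively open sets $U_i$, $i\in I$, equipped with homeomorphisms $\varphi_i$ onto open subsets of $\R^n$ whose transition maps are $C^1$. Given $\alpha\in(0,1]$, the manifold is \emph{$\alpha$-H\"older in $X$} (\emph{Lipschitz}, if $\alpha=1$) when, for some $\ell\in(0,1]$,
\begin{equation}\label{eq:holder}
\ell\,\|x-y\|_X\le|\varphi_i(x)-\varphi_i(y)|^\alpha,\qquad x,y\in U_i,\ i\in I.
\end{equation}
A map $F\colon M\to Y$ belongs to $C^1(M,Y)$ if each $F\circ\varphi_i^{-1}$ is continuously Fr\'echet differentiable. Its \emph{differential} at $p\in U_i$ is
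\[
dF_p=(F\circ\varphi_i^{-1})'(\varphi_i(p))\colon\R^n\to Y.
\]
\end{definition}

Every $F\in C^1(M,Y)$ is continuous. By the chain rule, neither the range nor the injectivity of $dF_p$ depends on the chart.

\subsection{Stability with infinite measurements}

The first result is \cite[Theorem~2.2]{AAS}, with the injectivity assumptions imposed only on $K$.

\begin{theorem}\label{thm:infinite}
Suppose that $K$ is a compact subset of an $n$-dimensional differentiable manifold $M$ that is $\alpha$-H\"older in $X$, and that $F\in C^1(M,Y)$ has the following properties:
\begin{enumerate}
\item[(1)] $F$ is injective on $K$;
\item[(2)] $dF_p$ is injective for all $p\in K$.
\end{enumerate}
Then, for some $C>0$,
\begin{equation}\label{eq:stab}
\|x-y\|_X\le C\|F(x)-F(y)\|_Y^\alpha,\qquad x,y\in K.
\end{equation}
\end{theorem}

If $W\subseteq X$ is a finite-dimensional subspace and $A\subseteq X$ is open, then $M=W\cap A$ is Lipschitz in $X$, with one linear chart. Hence \cite[Theorem~2.1]{AAS} is a special case.

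\subsection{Stability with finite measurements}

We model the discretization as in \cite{AS,AAS}.

\begin{hypothesis}\label{hyp:Q}
The maps $Q_N\colon Y\to Y$, $N\in\N$, are linear and bounded. There are a subspace $\widetilde Y\subseteq Y$, not necessarily closed, and a constant $D>0$ such that every $z\in\widetilde Y$ satisfies
\[
\sup_{N}\|Q_Nz\|_Y\le D\|z\|_Y,\qquad \lim_{N\to\infty}\|z-Q_Nz\|_Y=0.
\]
\end{hypothesis}

\begin{theorem}\label{thm:finite}
In the setting of Theorem~\ref{thm:infinite}, assume also Hypothesis~\ref{hyp:Q} and that
\begin{enumerate}
\item[(3)] $F(x)-F(y)\in\widetilde Y$ for all $x,y\in K$;
\item[(4)] $\ran(dF_p)\subseteq\widetilde Y$ for all $p\in K$.
\end{enumerate}
Then for each $\eps\in(0,1)$ there is $N_\eps\in\N$ such that, for all $N\ge N_\eps$ and $x,y\in K$,
\begin{equation}\label{eq:relative}
\|(I_Y-Q_N)(F(x)-F(y))\|_Y\le\eps\|F(x)-F(y)\|_Y.
\end{equation}
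Consequently, if $C$ is any constant for which \eqref{eq:stab} holds, then
\begin{equation}\label{eq:stabN}
\|x-y\|_X\le\frac{C}{(1-\eps)^\alpha}\,\|Q_NF(x)-Q_NF(y)\|_Y^\alpha,\qquad x,y\in K,\ N\ge N_\eps.
\end{equation}
\end{theorem}

The case $\alpha=1$ of \eqref{eq:stabN} gives \cite[Theorem~2.5]{AAS}. Assumption (4), which is also made there, shortens the proof but can be removed; see Remark~\ref{rem:range}.

\subsection{Variants}

The remaining stability theorems of \cite{AAS} are covered by the same proof.

\begin{theorem}\label{thm:variants}
Theorems~\ref{thm:infinite} and~\ref{thm:finite} remain true after either of the following changes.
\begin{enumerate}
\item[(a)] Assumption \textup{(2)} is replaced by this one: for each $p\in K$ there are a chart $U_i\ni p$ and $\sigma>0$ such that
\[
\sigma|\varphi_i(x)-\varphi_i(y)|\le\|F(x)-F(y)\|_Y\qquad\text{for all $x,y\in K$ close to $p$.}
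\]
\item[(b)] The set $K$ is a finite union of pairwise disjoint compact sets $K_j\subseteq M_j$, where the $M_j$ are $\alpha$-H\"older manifolds of possibly different dimensions, and $F\colon\bigcup_jM_j\to Y$ is of class $C^1$ on each $M_j$. For $p\in K_j$, the differential $dF_p$ is taken on $M_j$.
\end{enumerate}
\end{theorem}

Part (b) contains \cite[Theorem~2.6]{AAS}. Part (a) lets us discretize a stability estimate that is already known, with no assumption on the kernel of $dF_p$.

\begin{corollary}\label{cor:transfer}
Keep the assumptions of Theorem~\ref{thm:finite} except \textup{(1)} and \textup{(2)}, and let $C>0$.
\begin{enumerate}
\item[(i)] Suppose that each $\varphi_i$ is Lipschitz and that $\|x-y\|_X\le C\|F(x)-F(y)\|_Y$ on $K$. Then, for each $\eps\in(0,1)$ and all large $N$,
\[
\|x-y\|_X\le\frac{C}{1-\eps}\|Q_NF(x)-Q_NF(y)\|_Y,\qquad x,y\in K.
\]
\item[(ii)] Suppose that $F$ is injective on $K$ and that
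\begin{equation}\label{eq:3b}
|\varphi_i(x)-\varphi_i(y)|\le\ell^{-1}C\|F(x)-F(y)\|_Y,\qquad x,y\in U_i\cap K,\ i\in I.
\end{equation}
Then there is $C'>0$ such that, for all large $N$,
\[
\|x-y\|_X\le C'\|Q_NF(x)-Q_NF(y)\|_Y^\alpha,\qquad x,y\in K.
\]
For pairs in a common chart one may take $C'=\ell^{-1-\alpha}(2C)^\alpha$.
\end{enumerate}
\end{corollary}

Take $\eps=1/2$ in (i). For $M=W\cap A$ we get \cite[Theorem~2.3]{AAS}, with the constant $c_K\ge1$ of that theorem replaced by $1$ even for nonconvex $K$. Since $\|x-y\|_X\le(\diam K)^{1-\alpha}\|x-y\|_X^\alpha$, we also get case (3a) of \cite[Theorem~2.4]{AAS}.

Part (ii) corresponds to case (3b) of the latter theorem. That case is stated without the injectivity of $F$, and with $C'=c_{K,M}(2C)^\alpha$ for all pairs, where $c_{K,M}$ depends only on $K$ and $M$. Both points need to be amended, because \eqref{eq:3b} says nothing about pairs that do not share a chart.

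\begin{example}
Let $X=Y=\widetilde Y=M=\R$, with the identity charts on $(-\infty,1)$ and $(-1,\infty)$, so that $\alpha=\ell=1$. Let $K=\{-1,1\}$, $Q_N=I_Y$ and $F(x)=\tau x$ with $\tau\ge0$. Each chart meets $K$ in one point, so \eqref{eq:3b} holds with $C=1$ for every $\tau$. Stability fails for $\tau=0$, and for $\tau>0$ it forces $C'\ge1/\tau$.
\end{example}

The application of case (3b) to Calder\'on's problem in \cite{AAS} is not affected, since the forward map there is injective on $K$.

\section{Proofs: infinite-dimensional measurements}\label{sec:proof1}

We abbreviate
\[
\Delta=\Delta(x,y)=F(x)-F(y).
\]
A property holds \emph{near $(p,q)$} if it holds for all $(x,y)$ in an open neighbourhood of $(p,q)$ in $K\times K$. The only tool from calculus that we need is the mean value inequality: a differentiable map from a ball of $\R^n$ to $Y$ whose derivative has norm at most $\delta$ is $\delta$-Lipschitz.

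\subsection{The leading term}

To each $(p,q)\in K\times K$ we attach a linear map $L\colon\R^m\to Y$ and a function $h=h(x,y)\in\R^m$, defined near $(p,q)$:
\[
\begin{array}{llll}
\text{if }p\ne q:\quad & m=1,\quad & Lt=t\,(F(p)-F(q)),\quad & h=1;\\[3pt]
\text{if }p=q: & m=n, & L=dF_p, & h=\varphi_i(x)-\varphi_i(y).
\end{array}
\]
In the second line, $(U_i,\varphi_i)$ is a fixed chart containing $p$, in which $dF_p$ is also computed.

\begin{lemma}\label{lem:leading}
For every $(p,q)\in K\times K$ and $\delta>0$,
\begin{equation}\label{eq:leading}
\|\Delta-Lh\|_Y\le\delta|h|\qquad\text{near }(p,q).
\end{equation}
\end{lemma}

\begin{proof}
For $p\ne q$, this is the continuity of $F$. For $p=q$, set $f=F\circ\varphi_i^{-1}$. As $f'$ is continuous, $\|f'-L\|\le\delta$ on an open ball $B\subseteq\varphi_i(U_i)$ centred at $\varphi_i(p)$. Thus $f-L$ is $\delta$-Lipschitz on $B$, which gives \eqref{eq:leading} for $x,y\in K\cap\varphi_i^{-1}(B)$.
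\end{proof}

\subsection{Proof of Theorem~\ref{thm:infinite}}

Fix $(p,q)\in K\times K$. By (1) or (2), the map $L$ is injective. Its domain is finite-dimensional, so there is $\sigma>0$ with $\|Lv\|_Y\ge2\sigma|v|$ for all $v\in\R^m$. Lemma~\ref{lem:leading} with $\delta=\sigma$ gives
\begin{equation}\label{eq:lower}
\sigma|h|\le\|\Delta\|_Y\qquad\text{near }(p,q).
\end{equation}
With $c=\max\{\diam K,\ell^{-1}\}$ we have $\|x-y\|_X\le c|h|^\alpha$, trivially if $p\neq q$ and by \eqref{eq:holder} if $p=q$. Therefore
\[
\|x-y\|_X\le c\,\sigma^{-\alpha}\|\Delta\|_Y^\alpha\qquad\text{near }(p,q).
\]
Finitely many of these neighbourhoods cover the compact set $K\times K$, and the largest of their constants satisfies \eqref{eq:stab}.\qed

\section{Proofs: finite-dimensional measurements}\label{sec:proof2}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sub:proof2}

Fix $(p,q)\in K\times K$, take $\sigma$ from \eqref{eq:lower} and put $\delta=\eps\sigma/(D+2)$. By (3) or (4), the $m$ columns $Le_1,\dots,Le_m$ of $L$ lie in $\widetilde Y$. Hence $I_Y-Q_N$ tends to zero on each of them, and
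\begin{equation}\label{eq:columns}
\|(I_Y-Q_N)L\|\le\delta\qquad\text{for all large }N.
\end{equation}
Let $V$ be an open neighbourhood of $(p,q)$ on which \eqref{eq:leading} and \eqref{eq:lower} hold; it does not depend on $N$. Since $\Delta-Lh\in\widetilde Y$, for $(x,y)\in V$ and $N$ as in \eqref{eq:columns} we have
\begin{equation}\label{eq:triangle}
\begin{split}
\|(I_Y-Q_N)\Delta\|_Y&\le\|(I_Y-Q_N)Lh\|_Y+(1+D)\|\Delta-Lh\|_Y\\
&\le(D+2)\delta|h|=\eps\sigma|h|\le\eps\|\Delta\|_Y.
\end{split}
\end{equation}
Cover $K\times K$ by finitely many sets $V$, and let $N_\eps$ be the largest of the corresponding thresholds in \eqref{eq:columns}. This proves \eqref{eq:relative}. It follows that
\begin{equation}\label{eq:isometry}
(1-\eps)\|\Delta\|_Y\le\|Q_N\Delta\|_Y,\qquad x,y\in K,\ N\ge N_\eps,
\end{equation}
and inserting this in \eqref{eq:stab} yields \eqref{eq:stabN}.\qed

\medskip

The main theorems are now proved. The rest of the section concerns refinements.

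\begin{remark}\label{rem:N}
The cover is determined by $F$, $K$, $D$ and $\eps$. If $(L_j,\sigma_j)$, $j=1,\dots,J$, are the data attached to its members, then \eqref{eq:relative} holds for every $N$ such that
\[
\|(I_Y-Q_N)L_j\|\le\frac{\eps\sigma_j}{D+2},\qquad j=1,\dots,J.
\]
This criterion involves the action of $Q_N$ on only finitely many vectors.
\end{remark}

\begin{remark}\label{rem:range}
To dispense with (4), use $\delta=\eps\sigma/(3D+4)$ and choose $V$ accordingly. The set
\[
S=\{\Delta/|h|:(x,y)\in V,\ h\ne0\}
\]
is contained in $\widetilde Y$ by (3). By \eqref{eq:leading}, its points lie within distance $\delta$ of the compact set $\{Lv:|v|=1\}$. So $S$ is covered by finitely many closed balls of radius $3\delta$ with centres $z_k\in S$. For large $N$ we have $\|(I_Y-Q_N)z_k\|_Y\le\delta$ for every $k$, and then
\[
\|(I_Y-Q_N)\Delta\|_Y\le\bigl(\delta+3(1+D)\delta\bigr)|h|=\eps\sigma|h|\le\eps\|\Delta\|_Y
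\]
on $V$ (if $h=0$, then $\Delta=0$). This takes the place of \eqref{eq:triangle}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:variants}}

(a) Assumption (2) was used only to obtain \eqref{eq:lower} when $p=q$. If $h$ is defined with the chart given in (a), then \eqref{eq:lower} is exactly the new assumption.

(b) Each $K_j$ is open in $K$, because its complement is compact. Hence $F$ is continuous on $K$, and for $p\in K_j$ the pairs near $(p,p)$ lie in $K_j\times K_j$. Both proofs therefore apply verbatim, using at $(p,p)$ a chart of $M_j$ and the constant $\ell$ of $M_j$.\qed

\subsection{Proof of Corollary~\ref{cor:transfer}}

In both cases $F$ is injective on $K$ and satisfies the condition in Theorem~\ref{thm:variants}(a). Thus \eqref{eq:stabN} and \eqref{eq:isometry} hold. Combining \eqref{eq:isometry} with the assumed estimate gives (i), and \eqref{eq:stabN} gives the first claim in (ii). Finally, if $x,y\in U_i\cap K$, then \eqref{eq:holder}, \eqref{eq:3b} and \eqref{eq:isometry} with $\eps=1/2$ imply
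\[
\|x-y\|_X\le\ell^{-1}\bigl(\ell^{-1}C\|\Delta\|_Y\bigr)^\alpha\le\ell^{-1-\alpha}(2C)^\alpha\|Q_N\Delta\|_Y^\alpha.
\]
This completes the proof.\qed

\section{Conclusions}\label{sec:concl}

We have obtained the abstract stability theorems of \cite{AAS}, with one variant amended, from the single local estimate \eqref{eq:leading}. Estimate \eqref{eq:relative} shows in addition that any constant valid with full data is valid with finite measurements, up to a factor that tends to $1$. We close with some matters that the argument does not address.

\begin{itemize}
\item For a concrete problem, the regularity and injectivity assumptions still have to be checked. We have not revisited this step for the boundary value problems treated in \cite{AAS}.
\item Turning Remark~\ref{rem:N} into a numerical bound on $N$ requires lower bounds for the $\sigma_j$ and a rate for the convergence of $Q_N$ on the columns of the $L_j$. Both depend on the problem.
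\item If $dF_p$ has a kernel and the condition in Theorem~\ref{thm:variants}(a) fails, the leading term no longer controls the remainder. For analytic maps, H\"older stability can still be proved by means of the \L ojasiewicz inequality \cite{Car}. It would be interesting to know when a higher order version of \eqref{eq:idea} gives an elementary proof with an explicit exponent.
\end{itemize}

\end{document}
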